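\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,stmaryrd,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{ass}[defi]{Assumption}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rk}[defi]{Remark}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\QI}{\mathrm{QI}}
\newcommand{\NN}{\mathrm{NN}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\ii}[2]{\llbracket #1,#2\rrbracket}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title[Reweighting samples in a graph of numerical models]{Reweighting samples in a graph of numerical models: minimax rates for decomposition-based uncertainty quantification}
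\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Several numerical models feed one another along a directed acyclic graph. Each has been run separately on synthetic inputs, and an expectation of the output of the whole system must be estimated from these runs. For Lipschitz models, we determine the minimax rate of this problem up to a logarithmic factor, for every graph, all input dimensions and sample sizes, and any mixture of noisy and noiseless models. The true input laws may be singular: they are only assumed to have dimension at least $\delta\geq0$. The rate is an explicit maximum over sets of models, and can be polynomially slower than the rate of each model taken alone. For a chain of $N$ noisy models with bounded input densities in dimension $d\geq2$ and samples of size $m$, it is exactly $m^{-(N+1)/(Nd+2)}$. The lower bound covers all nonsequential designs and all estimators, and the upper bound is reached by a multilevel reweighting. For noisy models with equal dimensions and sample sizes, we deduce that Nearest Neighbor reweighting is minimax optimal if and only if $\delta\leq2$.
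\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uncertainty propagation in a graph of numerical models}

We consider a system of $N$ numerical models, or \emph{codes},
\begin{equation}\label{eq:model}
Y_v=f_v(X_v,\Theta_v),\qquad v\in\ii1N,
\end{equation}
placed on a directed acyclic graph. The input $X_v$ is assembled from outputs of upstream codes and from an external random vector $Y_0$, while $\Theta_v$ is an internal noise. The aim is to compute a \emph{quantity of interest}
\begin{equation}\label{eq:QI}
\QI=\Exp[\phi(X_*)],
\end{equation}
where $X_*$ gathers the outputs of the system. When the codes are expensive and belong to different teams, running them one after the other may be out of reach. \emph{Decomposition-based} uncertainty quantification (UQ) relies instead on:
\begin{itemize}
\item an \emph{offline} phase, in which code $v$ is run at $m_v$ synthetic inputs, chosen without knowing the law of $X_v$;
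\item an \emph{online} phase, in which $n$ copies of $Y_0$ are observed and no code may be run.
\end{itemize}
Every code is thus subject to a covariate shift, whose target law is produced by other unknown codes. With $m$ runs of the assembled system, the Monte Carlo error would be $m^{-1/2}$. This article determines how much of this accuracy is lost by decomposing the system, and how the samples should be recombined.

Amaral, Allaire and Willcox~\cite{AAW} developed the offline/online scheme with importance weights and proved its convergence; see~\cite{CGKS} for other approaches to networks. Reygner and Touboul~\cite{RT} pointed out that the true inputs often lie on submanifolds, in which case importance weights do not exist. They proposed to minimize a Wasserstein distance instead, which leads to Nearest Neighbor (NN) weights. For one code with $d$ inputs, their error bounds decay in the offline sample size as $m^{-1/d}$ without noise and $m^{-1/(d+2)}$ with noise. Linear reweighting on a whole graph, which was the purpose of their work, is studied in~\cite[Chapter~11]{Tou}.

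More is now known about a single code. Under overlap conditions, NN weights reach $m^{-1/2}+m^{-1/d}$ in spite of the noise~\cite{AI,PTY}, and additional smoothness can be exploited~\cite{HM}. Viel~\cite{Viel} allows unbounded supports and laws of lower intrinsic dimension, and gives lower bounds related to the tails of the density ratio. For two codes or more, we are not aware of any minimax lower bound, nor of any method known to be optimal.

Our main result, Theorem~\ref{theo:main}, gives the minimax rate for Lipschitz codes on an arbitrary graph. As an example, take $N$ noisy codes in series, whose inputs have bounded densities on $[0,1]^d$ with $d\geq2$, and let $m_v=n=m$. The best possible root mean squared error is then of order
\begin{equation}\label{eq:chain}
m^{-\frac{N+1}{Nd+2}}.
\end{equation}
For $d\geq3$, each additional code lowers the exponent. The difficulty of a network therefore cannot be read off its hardest component. In general the rate involves all subsets of codes, and the graph enters through one property of each subset: whether it contains a noisy code located downstream of all its other elements.

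This result also locates the Wasserstein weights of~\cite{RT} with respect to the optimum. For noisy codes with equal dimensions and sample sizes, we show in Theorem~\ref{theo:NN} that $k$-NN reweighting is minimax optimal on every graph when the intrinsic dimension $\delta$ of the inputs is at most $2$. For $\delta>2$ it is polynomially suboptimal on every graph, but its exponent $1/d$ is the limit of the minimax exponent as $N\to+\infty$.

\subsection{Outline of the article}

Section~\ref{sec:main} describes the model, states the minimax rate and relates it to neighboring problems. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, respectively. Section~\ref{sec:appli} computes the rate for some families of networks and analyzes NN reweighting.

\subsection{Notation}

We write $\N=\{0,1,\ldots\}$, $\ii ab$ for the integers from $a$ to $b$, and $\#A$ for the cardinality of $A$. The symbols $\wedge$ and $\vee$ stand for minimum and maximum, and $t_+=t\vee0$. Vectors are measured in the supremum norm $|\cdot|$. Balls are taken within the cube: $B(x,r)=\{x'\in[0,1]^d:|x-x'|\leq r\}$, so that $\vol\,B(x,r)\geq r^d$ for $r\leq1$. A signed measure $\pi$ has variation $|\pi|$, with total mass $\|\pi\|$.

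The letters $c$ and $C$ denote positive constants which depend only on the graph, the dimensions, and the parameters $\delta$ and $\Lambda$ below. In particular, they never depend on sample sizes. We write $a\asymp b$ if $cb\leq a\leq Cb$.

\section{The minimax rate of decomposition methods}\label{sec:main}

\subsection{Networks and decomposition methods}

We fix a directed graph on $\ii0{N+1}$, $N\geq1$, whose edges $(u,v)$ satisfy $u<v$. The vertex $0$ is the \emph{root}, the vertex $N+1$ is denoted by $*$, and the elements of $V=\ii1N$ are the codes. Every vertex but $0$ has a parent and every vertex but $*$ has a child. We write $u\prec v$ if there is a nontrivial directed path from $u$ to $v$. We then call $u$ an ancestor of $v$, and $v$ a descendant of $u$.

Each edge $e$ carries a variable $Y_e\in[0,1]^{d_e}$, with $d_e\geq1$. The input $X_v\in[0,1]^{d_v}$ of a vertex is the list of the variables on its incoming edges, and its output $Y_v$ is the list of those on its outgoing edges. A vertex may send the same quantity along several edges.

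A \emph{network} consists of a law $\mu_0$ for $Y_0$ and, for each $v\in V$, a measurable function $f_v$ and a law for $\Theta_v$. The variables $Y_0,\Theta_1,\ldots,\Theta_N$ are independent, and all the others are determined by~\eqref{eq:model}. Each code is declared to be either \emph{noisy} or \emph{noiseless}. In the second case, $f_v$ is not allowed to depend on $\Theta_v$. We make two assumptions, with parameters $\Lambda\geq1$ and $\delta\in[0,\min_{v\in V}d_v]$.

\begin{ass}[Lipschitz codes]\label{ass:lip}
For all $v\in V$ and all $\theta$, the function $f_v(\cdot,\theta)$ is $\Lambda$-Lipschitz.
\end{ass}

\begin{ass}[Intrinsic dimension]\label{ass:dim}
For all $v\in V$, $x\in[0,1]^{d_v}$ and $r>0$, we have $\Pr(X_v\in B(x,r))\leq\Lambda r^\delta$.
\end{ass}

For $\delta=0$, Assumption~\ref{ass:dim} is empty. For $\delta=d_v$, it says that $X_v$ has a bounded density. Intermediate values allow for inputs which are spread over an unknown $\delta$-dimensional manifold.

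\begin{defi}[Decomposition method]\label{defi:method}
A decomposition method consists of:
\begin{itemize}
\item a design, that is to say points $X'_{v,i}\in[0,1]^{d_v}$, $v\in V$, $i\in\ii1{m_v}$, which are functions of a random seed $\omega$ whose law does not depend on the network;
\item an estimator $\hat\QI$, which is a measurable function of $\omega$, of the outputs $Y'_{v,i}=f_v(X'_{v,i},\Theta_{v,i})$, and of a sample $Y_{0,1},\ldots,Y_{0,n}$ from $\mu_0$.
\end{itemize}
The $\Theta_{v,i}$ are unobserved copies of $\Theta_v$, and $\omega$, the $\Theta_{v,i}$ and the $Y_{0,i}$ are all independent.
\end{defi}

The designs may thus be deterministic or random, contain replications, and be coordinated between codes. The estimator may use weights, emulators or anything else. The \emph{minimax risk} is
\[
\mathcal R(n,\mathbf m)=\sup_\phi\ \inf_{\text{methods}}\ \sup_{\text{networks}}\ \Exp\big[(\hat\QI-\QI)^2\big]^{1/2},\qquad\mathbf m=(m_v)_{v\in V}.
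\]
Here and throughout, networks satisfy Assumptions~\ref{ass:lip} and~\ref{ass:dim}, and the known observable $\phi:[0,1]^{d_*}\to[-1,1]$ is $1$-Lipschitz.

\subsection{Main result}

For a nonempty set $T\subset V$, let $d_T=\sum_{v\in T}d_v$, $m_T=\prod_{v\in T}m_v$ and
\[
\chi(T)=\begin{cases}1&\text{if $T$ contains a noisy code $\bar v$ such that $v\preceq\bar v$ for all $v\in T$,}\\0&\text{otherwise.}\end{cases}
\]
We define $\eps_*=\eps_*(n,\mathbf m)$ by
\begin{equation}\label{eq:eps}
\eps_*=n^{-\frac12}\ \vee\ \max_{\varnothing\neq T\subset V}\Big((nm_T)^{-\frac1{d_T+2\chi(T)}}\vee m_T^{-\frac1{d_T+2\chi(T)-\delta}}\Big)\ \vee\max_{v\text{ noiseless}}m_v^{-\frac{2+\delta}{2d_v}}.
\end{equation}
The denominator $d_T+2\chi(T)-\delta$ vanishes only if $T$ is a single noiseless code of dimension $\delta$, and the corresponding term is then omitted.

\begin{theo}[Minimax rate]\label{theo:main}
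There is $\Lambda_0$, depending only on the graph and the dimensions, such that for $\Lambda\geq\Lambda_0$ and all sample sizes $n,m_1,\ldots,m_N\geq1$,
\[
c\,\eps_*\leq\mathcal R(n,\mathbf m)\leq C\,\eps_*\big(1+\log(1/\eps_*)\big)^{C}.
\]
Moreover, $\mathcal R(n,\mathbf m)\asymp\eps_*$ if all codes are noisy and either of the following conditions holds:
\begin{itemize}
\item[(i)] $V$ is totally ordered by $\preceq$;
\item[(ii)] one code is a descendant of all the others, and $(d_v,m_v)$ does not depend on $v\in V$.
\end{itemize}
\end{theo}

The upper bounds are proved in Subsection~\ref{ss:proofsup} and the lower bound in Subsection~\ref{ss:proofslow}.

\subsection{Comments on Theorem~\ref{theo:main}}

\subsubsection{Meaning of the rate}
Cut all input spaces into cells of side $\eps$. The online sample may contain as few as $n\wedge\eps^{-\delta}$ distinct scenarios at this resolution. In a given scenario, the cell which contains the true input of $v$ holds on average $m_v\eps^{d_v}$ design points. The expected number of ways of matching a scenario with one run of each code of $T$ is therefore $(n\wedge\eps^{-\delta})m_T\eps^{d_T}$, and the middle term of~\eqref{eq:eps} expresses the conditions
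\[
(n\wedge\eps^{-\delta})\prod_{v\in T}\big(m_v\eps^{d_v}\big)\geq\eps^{-2\chi(T)},\qquad\varnothing\neq T\subset V.
\]
Every set of codes must be matched at least once. If it ends with a noisy code, it must be matched $\eps^{-2}$ times.

\subsubsection{Link with functional estimation and numerical integration}
For one noisy code with $\delta=d$ and $n=m$, the rate is $m^{-1/2}\vee m^{-2/(d+2)}$. This is the familiar rate for a bilinear functional of two functions with smoothness $1$ and $0$, see~\cite{RTLV}. For one noiseless code with $\delta=d$ and $n$ large, it is Bakhvalov's rate $m^{-1/2-1/d}$ for randomized integration~\cite{Bak}. The terms with $\#T\geq2$ are specific to networks. We obtain them by splitting a hidden bit between all the codes of $T$. This extends the coupled random perturbations of~\cite{RTLV}, in a way reminiscent of information percolation~\cite{PW}.

\subsubsection{Link with multilevel methods}
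Our general estimator belongs to the family of multilevel and multi-index Monte Carlo methods~\cite{Hei,HNT}. Multi-index methods need mixed differences to decay as a product over directions, which fails for a composition of Lipschitz maps. We recover such a decay by measuring the level of each code \emph{relative to the finest level used downstream}. This grouping of scales is borrowed from the paraproduct~\cite{Bony}.

\subsubsection{Scope}
We do not know whether the logarithmic factor can always be removed. Smoother codes, and exponents $\delta$ which vary from one code to another, are not treated. Sequential designs are covered by Proposition~\ref{prop:seq} under a condition on the graph, and the general sequential case remains open.

\section{Analysis of the reweighted estimators}\label{sec:upper}

Let $K_v(x,\cdot)$ be the law of $f_v(x,\Theta_v)$ and $\hat\mu_0$ the empirical measure of the online sample. Given a signed measure $L_0$, signed kernels $L_v$ and a bounded function $g$, we set
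\[
\langle L_0,L_1,\ldots,L_N;g\rangle=\int L_0(\dd y_0)\prod_{v\in V}L_v(x_v,\dd y_v)\,g(x_*),
\]
where $x_v$ and $y_v$ list the incoming and outgoing edge variables of $v$. This expression is multilinear, and $\QI=\langle\mu_0,K_1,\ldots,K_N;\phi\rangle$. Both estimators of this section are built from random kernels of the following type.

\begin{defi}[Local kernel]\label{defi:local}
A local kernel for the code $v$, with scale $h$ and size $m$, is a random kernel
\[
\hat L(x,\cdot)=\frac1m\sum_{i=1}^mw(x,X'_i)\,\nu_i,
\]
where the pairs $(X'_i,\nu_i)$ are i.i.d., the $\nu_i$ are signed measures with $\|\nu_i\|\leq2$, and
\[
0\leq w(x,x')\leq Ch^{-d_v}\ind{|x-x'|\leq h},\qquad\Exp[w(x,X'_1)]=1\quad\text{for all }x,x'.
\]
\end{defi}

\subsection{Single-level reweighting}

Let all design points be independent and uniform. For $h\in(0,1]$, define
\[
\hat L_v(x,\cdot)=\frac1{m_v}\sum_{i=1}^{m_v}\frac{\ind{X'_{v,i}\in B(x,h)}}{\vol\,B(x,h)}\,\delta_{Y'_{v,i}},\qquad\hat\QI_h=\langle\hat\mu_0,\hat L_1,\ldots,\hat L_N;\phi\rangle.
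\]
The weights are normalized by the expected number of neighbors and not by their actual number. This allows $h$ to be much smaller than the NN distance $m_v^{-1/d_v}$. Most balls are then empty, and the estimator rests on the few combinations of runs which fit together unusually well.

\begin{prop}[Single-level rate]\label{prop:single}
For all $h\in(0,1]$,
\[
\Exp\big[(\hat\QI_h-\QI)^2\big]\leq C\bigg(h^2+\frac1n+\Big(\frac1n+h^\delta\Big)\sum_{\varnothing\neq T\subset V}\frac1{m_Th^{d_T}}\bigg).
\]
\end{prop}

This bound treats every set $T$ as if $\chi(T)=1$. To benefit from the sets with $\chi(T)=0$, we use several scales.

\subsection{Multilevel reweighting}

On $[0,1]^d$, let $\G_j$ be the grid of mesh $2^{-j}$ and $(H_{j,z})_{z\in\G_j}$ the associated tensor products of hat functions. They are nonnegative and sum to $1$. The interpolation operator
\[
Q_jg(x)=\sum_{z\in\G_j}H_{j,z}(x)g(z)
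\]
satisfies $Q_jQ_{j-1}=Q_{j-1}$. It acts on kernels through their first argument.

Given a multi-index $\ell=(\ell_1,\ldots,\ell_N,\ell_*)\in\N^{N+1}$, we write $|\ell|_1=\sum_v\ell_v$ and define \emph{levels} by backward induction:
\begin{equation}\label{eq:levels}
j_*=\ell_*,\qquad j_v=\ell_v+j_v^+,\quad\text{where }j_v^+=\max\{j_u:u\text{ is a child of }v\}.
\end{equation}
Equivalently, $j_v$ is the largest sum of the $\ell_u$ along a path from $v$ to $*$. In particular $j_v\leq|\ell|_1$, and levels do not increase along edges. We set
\[
K_v^\ell=\begin{cases}Q_{j_v}K_v&\text{if }\ell_v=0,\\(Q_{j_v}-Q_{j_v-1})K_v&\text{if }\ell_v\geq1,\end{cases}
\]
and define $\phi^\ell$ from $\phi$ and $\ell_*$ in the same way.

Let $J\geq1$ and $m'_1,\ldots,m'_N\geq1$ be integers. For each code $v$ and each level $j\in\ii0J$, we proceed independently as follows.
\begin{itemize}
\item If $v$ is noiseless and $2^{jd_v}\leq m'_v$, the code is run on the whole of $\G_j$. For every $\ell$ with $j_v=j$, the kernel $K_v^\ell$ is then known, and we set $\hat K_v^\ell=K_v^\ell$.
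\item Otherwise, we draw $z_1,\ldots,z_{m'_v}$ independently and uniformly in $\G_j$. For each $i$, the code is run at $z_i$, with output $Y'_i$. If $j\geq1$, it is also run at each $z\in\G_{j-1}$ such that $H_{j-1,z}(z_i)>0$, with output $Y'_{i,z}$. For every $\ell$ with $j_v=j$, we set
\[
\hat K_v^\ell(x,\cdot)=\frac{\#\G_j}{m'_v}\sum_{i=1}^{m'_v}H_{j,z_i}(x)\,\nu_i,\qquad\nu_i=\delta_{Y'_i}-\ind{\ell_v\geq1}\sum_zH_{j-1,z}(z_i)\,\delta_{Y'_{i,z}}.
\]
This is a local kernel with scale $2^{-j}$, size $m'_v$ and expectation $K_v^\ell$.
\end{itemize}
Code $v$ is run at most $2^{d_v+1}(J+1)m'_v$ times. The estimator is
\[
\hat\QI{}^{\mathrm{ML}}=\sum_{|\ell|_1\leq J}\langle\hat\mu_0,\hat K_1^\ell,\ldots,\hat K_N^\ell;\phi^\ell\rangle.
\]
It is a signed combination of values of $\phi$, with weights which do not depend on $\phi$.

\begin{theo}[Multilevel rate]\label{theo:ML}
If $2^{-J}\geq\eps_*(n,\mathbf m')$, then
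\[
\Exp\big[(\hat\QI{}^{\mathrm{ML}}-\QI)^2\big]^{1/2}\leq C(J+1)^{N+1}2^{-J}.
\]
\end{theo}

\subsection{Proofs}\label{ss:proofsup}

We start with two lemmas. An \emph{$h$-perturbation} of the code $u$ is a Markov kernel which moves the input at random by at most $h$, then applies $K_u$.

\begin{lem}[Stability]\label{lem:stab}
Let $v\in V\cup\{*\}$, and let $\tilde X_v$ be the input of $v$ when every code $u\prec v$ is replaced with an $h$-perturbation. There is a coupling such that $|\tilde X_v-X_v|\leq Ch$. If $v\in V$, it follows that $\Pr(\tilde X_v\in B(x,h))\leq Ch^\delta$ for all $x$.
\end{lem}

\begin{proof}
Use the same $Y_0$ and $\Theta_u$ in both systems. Then $|\tilde Y_u-Y_u|\leq\Lambda(|\tilde X_u-X_u|+h)$, and the first claim follows by induction. The second follows from Assumption~\ref{ass:dim}.
\end{proof}

\begin{lem}[Second moment]\label{lem:moment}
Let $\hat L$ be as in Definition~\ref{defi:local}, and $L=\Exp[\hat L]$. Let $y$ be a list of edge variables which contains $x_v$ and is disjoint from $y_v$. Let $F(y,y_v)$ be a random function, independent of the pairs $(X'_i,\nu_i)$, such that almost surely, for all $y$,
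\[
\Exp\bigg[\Big(\int F(y,y_v)\nu_1(\dd y_v)\Big)^2\,\bigg|\,X'_1,\nu_1\bigg]\leq\tau^2.
\]
Then for every deterministic finite signed measure $\pi$,
\[
\Exp\bigg[\Big(\int\pi(\dd y)(\hat L-L)(x_v,\dd y_v)F(y,y_v)\Big)^2\bigg]\leq\frac{C\tau^2}{mh^{d_v}}\,\|\pi\|\,\sup_x|\pi|\big(x_v\in B(x,h)\big).
\]
\end{lem}

\begin{proof}
Given $F$, the integral is a centered average of $m$ i.i.d. terms. Its second moment is thus at most
\[
\frac1m\Exp\bigg[\Big(\int\pi(\dd y)w(x_v,X'_1)\int F(y,y_v)\nu_1(\dd y_v)\Big)^2\bigg]\leq\frac{\tau^2}m\Exp\bigg[\Big(\int|\pi|(\dd y)w(x_v,X'_1)\Big)^2\bigg],
\]
by Minkowski's inequality given $(X'_1,\nu_1)$. The last integral has expectation $\|\pi\|$ and is bounded by $Ch^{-d_v}\sup_x|\pi|(x_v\in B(x,h))$.
\end{proof}

The next two proofs follow a common scheme. Let $\hat L_1,\ldots,\hat L_N$ be independent random kernels with expectations $L_v$, and write $\hat L_0=\hat\mu_0$, $L_0=\mu_0$. By multilinearity,
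\begin{equation}\label{eq:hoeffding}
\langle\hat L_0,\ldots,\hat L_N;g\rangle-\langle L_0,\ldots,L_N;g\rangle=\sum_{\varnothing\neq S\subset\ii0N}\Delta_S,
\end{equation}
where $\Delta_S$ is the bracket with $\hat L_v-L_v$ at the vertices of $S$ and $L_v$ elsewhere. We compute $\Delta_S$ by integrating the variables $y_v$ one at a time, starting from $g$, in any order in which each vertex comes after its children. Before $y_v$ is integrated, the partial result is a random function $F$ of the edge variables which lead from the untreated vertices to the treated ones. It is independent of $\hat L_v$ and does not depend on $x_v$. We keep track of
\[
\|F\|=\sup_y\Exp[F(y)^2]^{1/2}.
\]
For a local kernel, Lemma~\ref{lem:moment} with a Dirac mass $\pi$ shows that integration against $\hat L_v-L_v$ produces a function with squared norm at most $C\tau^2/(mh^{d_v})$. The choice $\tau=2\|F\|$ is always allowed. Integration against $\hat\mu_0-\mu_0$ produces a variable with second moment at most $\|F\|^2/n$.

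\begin{proof}[Proof of Proposition~\ref{prop:single}]
Each $\hat L_v$ is a local kernel whose expectation is an $h$-perturbation, so the bias is at most $Ch$ by Lemma~\ref{lem:stab}. Fix $S$ in~\eqref{eq:hoeffding} and let $T=S\setminus\{0\}$. Integration against $L_v$ does not increase $\|F\|$. Hence, if $0\in S$, we get $\Exp[\Delta_S^2]\leq C/(nm_Th^{d_T})$, with $m_\varnothing=1$ and $d_\varnothing=0$.

If $0\notin S$, let $v$ be a minimal element of $T$. We first integrate all the codes which are neither $v$ nor ancestors of $v$. They include $T\setminus\{v\}$. We then apply Lemma~\ref{lem:moment} at $v$, where $\pi$ is the joint law of the outputs of the ancestors of $v$ under the kernels $L_u$. By Lemma~\ref{lem:stab}, this gives $\Exp[\Delta_S^2]\leq Ch^\delta/(m_Th^{d_T})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:ML}]
Let $I_\ell=\langle\mu_0,K_1^\ell,\ldots,K_N^\ell;\phi^\ell\rangle$. For fixed $\ell$, we use the above scheme with $L_v=K_v^\ell$, $\hat L_v=\hat K_v^\ell$ and $g=\phi^\ell$.

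\emph{Step 1: a gain at each vertex.} Since $\phi$ is bounded and Lipschitz, $\|\phi^\ell\|\leq C2^{-\ell_*}$. Let $F$ be the partial result before the integration of a code $v$. A coordinate of $y_v$ belongs to one edge $(v,u)$, and enters $F$ only through the functions $H_{j_u,z}(x_u)$. So in this coordinate $F$ is continuous and piecewise affine, with knots at the multiples of $2^{-j_u}$. Its slopes have $L^2$ norm at most $2^{j_u+1}\|F\|$. Changing one coordinate at a time, we obtain
\begin{equation}\label{eq:bernstein}
\Exp\big[(F(y,y_v)-F(y,y'_v))^2\big]^{1/2}\leq C2^{j_v^+}\|F\|\,|y_v-y'_v|.
\end{equation}
By Assumption~\ref{ass:lip}, the $L^2$-valued map $x\mapsto\int K_v(x,\dd y_v)F(y,y_v)$ is therefore Lipschitz, with constant $C2^{j_v^+}\|F\|$. If $\ell_v\geq1$, both $Q_{j_v}$ and $Q_{j_v-1}$ average this map over points within $2^{1-j_v}$ of $x$, and $j_v^+-j_v=-\ell_v$. This yields the following two facts, which are obvious when $\ell_v=0$:
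\begin{itemize}
\item integration against $K_v^\ell$ multiplies $\|F\|$ by at most $C2^{-\ell_v}$;
\item if $v$ is noiseless, Lemma~\ref{lem:moment} applies to a random $\hat K_v^\ell$ with $\tau=C2^{-\ell_v}\|F\|$.
\end{itemize}
For the second one, note that when $\ell_v\geq1$ the integral of $F$ against $\nu_1$ is a convex combination of differences $F(y,f_v(z_1))-F(y,f_v(z))$ with $|z-z_1|\leq2^{1-j_v}$.

\emph{Step 2: bias.} By Step~1, $|I_\ell|\leq C2^{-|\ell|_1}$, so $\sum_\ell I_\ell$ converges absolutely. We sum over $\ell_1$, then over $\ell_2$, and so on. The index $\ell_v$ has no effect on the vertices $u>v$, and
\[
\sum_{\ell_v=0}^rK_v^\ell=Q_{j_v^++r}K_v.
\]
As $r\to+\infty$, this kernel converges to $K_v$, uniformly in $x$ and over test functions with a given Lipschitz constant. Each summation thus replaces $K_v^\ell$ with $K_v$, which no longer depends on the remaining indices. The last one replaces $\phi^\ell$ with $\phi$. Hence $\sum_\ell I_\ell=\QI$, and the bias is at most
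\[
C\sum_{|\ell|_1>J}2^{-|\ell|_1}\leq C(J+1)^N2^{-J}.
\]

\emph{Step 3: fluctuations.} There are at most $(J+1)^{N+1}$ indices with $|\ell|_1\leq J$. By the triangle inequality, it remains to prove that $\Exp[\Delta_S^2]\leq C4^{-J}$ for each of them and each $S$. For $S=\{0\}$, this follows from $1/n\leq4^{-J}$. Assume now that $T=S\setminus\{0\}$ is nonempty, and write $n=2^{\alpha_0J}$ and $m'_v=2^{\alpha_vJ}$. We may assume that
\begin{equation}\label{eq:active}
d_vj_v>\alpha_vJ\quad\text{for every noiseless }v\in T,
\end{equation}
since otherwise $\Delta_S=0$. Let $T^\circ$ be the set of noisy codes in $T$, and
\[
j_T=\max_{v\in T}j_v,\qquad s=\sum\big\{\ell_u:\ u\notin T^\circ,\ u\succeq v\text{ for some }v\in T\big\}.
\]
We claim that
\begin{equation}\label{eq:var}
\Exp[\Delta_S^2]\leq C4^{-s}\Big(\frac1n+2^{-\delta j_T}\Big)\prod_{v\in T}\frac{2^{d_vj_v}}{m'_v}.
\end{equation}
If $0\in S$, this follows by multiplying the factors given by Step~1 and Lemma~\ref{lem:moment}.

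If $0\notin S$, choose a minimal element $v$ of $T$ with $j_v=j_T$, which is possible because levels do not increase along edges. We first integrate the codes which are neither $v$ nor ancestors of $v$. We then apply Lemma~\ref{lem:moment} at $v$, with the signed measure $\pi$ generated by $\mu_0$ and the kernels $K_u^\ell$, $u\prec v$. No such $u$ is counted in $T$ or in $s$. Besides, $j_u^+\geq j_v$, so $K_u^\ell$ is a $2^{-j_v}$-perturbation or the difference of two such perturbations. Thus $|\pi|$ is bounded by a sum of at most $2^N$ probability measures to which Lemma~\ref{lem:stab} applies with $h=2^{-j_v}$. This provides the factor $2^{-\delta j_T}$ and proves~\eqref{eq:var}.

The right-hand side of~\eqref{eq:var} is at most $C2^{-E}$, with
\[
E=2s+(\alpha_0J)\wedge(\delta j_T)-\sum_{v\in T}(d_vj_v-\alpha_vJ).
\]

\emph{Step 4: proof that $E\geq2J$.} Let $\delta'=\delta\wedge\alpha_0$. The hypothesis $2^{-J}\geq\eps_*(n,\mathbf m')$ gives
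\begin{gather}
\alpha_0\geq2,\qquad(2+\delta)\alpha_v\geq2d_v\quad\text{for noiseless }v,\label{eq:c1}\\
\sum_{v\in U}(d_v-\alpha_v)\leq\delta'-2\chi(U)\quad\text{for }\varnothing\neq U\subset V.\label{eq:c2}
\end{gather}
(When a term is omitted in~\eqref{eq:eps}, the corresponding inequality reduces to $\alpha_v\geq0$.) Taking $U=\{v\}$ shows that $\alpha_v\geq2$ for every noisy code.

Suppose first that $T^\circ=\varnothing$. By the path description of the levels, $s\geq j_T$. Hence $E\geq G(j_T)$ for the concave function
\[
G(t)=2t+(\alpha_0J)\wedge(\delta t)-\sum_{v\in T}(d_vt-\alpha_vJ)_+.
\]
By~\eqref{eq:active}, $j_T$ lies between $t_0=\min_{v\in T}\alpha_vJ/d_v$ and $J$, and $d_v>\alpha_v$ on $T$. We have $G(t_0)\geq(\alpha_0J)\wedge((2+\delta)t_0)\geq2J$ by~\eqref{eq:c1}, and $G(J)\geq2J$ by~\eqref{eq:c2}. Concavity gives $E\geq2J$.

Suppose now that $T^\circ\neq\varnothing$. For $r\in\ii1{j_T}$, the set $T_r=\{v\in T:j_v\geq r\}$ is nonempty, and by~\eqref{eq:c2},
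\begin{align*}
\sum_{v\in T}(d_vj_v-\alpha_vJ)&=\sum_{r=1}^{j_T}\sum_{v\in T_r}(d_v-\alpha_v)-\sum_{v\in T}\alpha_v(J-j_v)\\
&\leq\delta'j_T-2\sum_{r=1}^{j_T}\chi(T_r)-2\sum_{v\in T^\circ}(J-j_v).
\end{align*}
Since $(\alpha_0J)\wedge(\delta j_T)\geq\delta'j_T$, we deduce that
\begin{equation}\label{eq:E}
\frac E2\geq s+\sum_{r=1}^{j_T}\chi(T_r)+\sum_{v\in T^\circ}(J-j_v).
\end{equation}
If $T^\circ$ has two distinct maximal elements $u$ and $u'$, then a path starting from either of them meets no other element of $T^\circ$. Hence $j_u+j_{u'}\leq\ell_u+\ell_{u'}+2s\leq J+s$, and~\eqref{eq:E} gives $E/2\geq J$.

Otherwise, $T^\circ$ has a greatest element $\bar v$. Let $s<r\leq j_{\bar v}$ and $v\in T_r$. Along some path from $v$, the sum of the $\ell_u$ exceeds $s$. This path must meet $T^\circ$, so $v\preceq\bar v$. As $\bar v\in T_r$, we get $\chi(T_r)=1$. Then~\eqref{eq:E} gives $E/2\geq s+(j_{\bar v}-s)_++J-j_{\bar v}\geq J$.
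\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{theo:main}]
Let $\lambda=2^{1+\max_{v\in V}d_v}(1+\log_2(1/\eps_*))$. If $m_v<\lambda$ for some $v$, then~\eqref{eq:eps} gives $\eps_*\geq\lambda^{-C}$, and the estimator $0$ suffices. Otherwise, set $m'_v=\lfloor m_v/\lambda\rfloor\geq m_v/(2\lambda)$ and $\eps'=\eps_*(n,\mathbf m')$. As~\eqref{eq:eps} is a maximum of monomials, $\eps_*\leq\eps'\leq(2\lambda)^C\eps_*$. Let $J=\lfloor\log_2(1/\eps')\rfloor$. If $J=0$, the estimator $0$ suffices again. If $J\geq1$, the multilevel method runs code $v$ at most $\lambda m'_v\leq m_v$ times, and Theorem~\ref{theo:ML} gives the general upper bound.

Next, Proposition~\ref{prop:single} gives $\mathcal R(n,\mathbf m)\leq Ch$ for
\[
h=n^{-\frac12}\vee\max_{\varnothing\neq T\subset V}\Big((nm_T)^{-\frac1{d_T+2}}\vee m_T^{-\frac1{d_T+2-\delta}}\Big).
\]
In case~(i), $\chi(T)=1$ for all $T$. In case~(ii), each term depends only on $\#T$, and there is a set of each cardinality with $\chi(T)=1$. In both cases $h=\eps_*$.
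\end{proof}

\section{Lower bound for all decomposition methods}\label{sec:lower}

\subsection{Two families of random networks}\label{ss:families}

Fix an integer $M\geq1$, a set $T\subset V$ and a bit $\sigma\in\{0,1\}$, and let $h=1/(2M)$. We construct networks in which $\QI$ reveals $\sigma$. The root draws a random label, and splits $\sigma$ into shares held by itself and by the codes of $T$. Each code stores its share for this label in a cell whose position is unknown when the design is chosen.

\subsubsection{Labels}
Let $p=1\vee\lceil\delta\rceil$, so that $p\leq d_v$ for all $v\in V$. Let $\mathcal C_1$ be the set of multiples of $\lceil M^{1-\delta/p}\rceil$ in $\ii0{M-1}$, and $\mathcal C=\mathcal C_1^p$. Then $\#\mathcal C_1\asymp M^{\delta/p}$ and $\#\mathcal C\asymp M^\delta$. The root draws a label $\gamma$ uniformly in $\mathcal C$ and, independently, $U$ uniformly in $[0,1]^p$. It sets $Z=h(\gamma+U/5)$. The coordinates of $Z$ are independent, and for any interval $I$ of length $r\leq2$,
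\begin{equation}\label{eq:frostman}
\Pr(Z_i\in I)\leq Cr^{\delta/p}.
\end{equation}
Indeed, this probability is at most $C(r/h)h^{\delta/p}$ if $r\leq h$, and at most $C(h^{\delta/p}+r)$ if $r>h$. We regard $\gamma$ and $Z$ as vectors of $\R^{d_v}$ by appending zeros.

\subsubsection{Hidden parameters}
For $v\in V$, let $a_v$ be uniform in $\ii0{M-1}^{d_v}$. For $z\in\ii0{2M-1}^{d_v}$, the \emph{cell} $z$ is $h(z+(0,1)^{d_v})$. We let $\xi_{v,z}$ be a fair bit if $v\in T$, and $\xi_{v,z}=0$ otherwise. These variables are independent, and are drawn once to define the network.

Fix a $1$-periodic Lipschitz function $\beta:\R\to[0,1]$, equal to $0$ on $[1/5,2/5]$ and to $1$ on $[3/5,4/5]$. In each dimension $d$, fix a Lipschitz function $\varrho:\R^d\to[0,1]$, equal to $1$ on $[1/5,4/5]^d$ and to $0$ outside $(0,1)^d$. We extend addition modulo $2$ to $[0,1]$ by $s\oplus t=s+t-2st$.

\subsubsection{Networks of type I}
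Each vertex other than $*$ selects one of its outgoing edges. Every edge $e$ will carry a bit $b_e$. If the $i$-th input coordinate of a vertex belongs to $e$, we arrange that
\begin{equation}\label{eq:encode}
(X_v)_i=Z_i+h\Big(a_{v,i}+\frac{1+2b_e}5\Big)\quad(v\in V),\qquad(X_*)_i=h\,\frac{1+2b_e}5.
\end{equation}
In particular, $X_v$ lies in the cell $a_v+\gamma$. The root writes its outputs according to~\eqref{eq:encode}, with the bit
\[
\eta(\gamma)=\sigma\oplus\bigoplus_{v\in T}\xi_{v,a_v+\gamma}
\]
on its selected edge and $0$ on the others. On an arbitrary input $x$, the code $v$ computes
\begin{align*}
Z_{v,i}(x)&=x_i-h\Big(a_{v,i}+\frac{1+2\beta(x_i/h)}5\Big),\qquad i\in\ii1p,\\
b_v(x)&=\Big(\sum_z\xi_{v,z}\,\varrho(x/h-z)\Big)\oplus\bigoplus_{e\text{ entering }v}\beta(x_{i(e)}/h),
\end{align*}
where $i(e)$ is a fixed coordinate of $e$. It writes its outputs according to~\eqref{eq:encode}, with $Z_{v,i}(x)$ in place of $Z_i$, the value $b_v(x)$ on its selected edge and $0$ on the others. Outputs are truncated to $[0,1]$.

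The functions $Z_{v,i}$ and $hb_v$ are Lipschitz uniformly in $h$. By induction along the graph,~\eqref{eq:encode} holds for the true inputs, $Z_{v,i}(X_v)=Z_i$, and $b_v(X_v)$ is the sum modulo $2$ of $\xi_{v,a_v+\gamma}$ and of the incoming bits. If $X_v\in B(x,r)$, then each of $Z_1,\ldots,Z_p$ belongs to a fixed union of two intervals of length $2r$. In view of~\eqref{eq:frostman}, Assumptions~\ref{ass:lip} and~\ref{ass:dim} thus hold as soon as $\Lambda\geq\Lambda_0$, for a suitable $\Lambda_0$ depending only on the graph and the dimensions. No code uses its noise.

Each share follows the selected edges and reaches $*$ exactly once, so the bits entering $*$ sum to $\sigma$. For a small enough constant $\kappa>0$, the observable
\[
\phi(x)=\kappa h\bigoplus_{e\text{ entering }*}\beta(x_{i(e)}/h)
\]
is $1$-Lipschitz and bounded by $1$, and $\QI=\kappa h\sigma$.

\subsubsection{Networks of type II}
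Assume that $\chi(T)=1$, with greatest element $\bar v$. We modify the previous construction as follows.

Each ancestor of $\bar v$ selects an edge leading to a vertex $u\preceq\bar v$, and all other vertices send the bit $0$ on all their edges. Then $b_{\bar v}(X_{\bar v})=\sigma$. The code $\bar v$ draws $\Theta$ uniformly in $[0,1]$ and computes
\begin{equation}\label{eq:W}
W=\Theta+t\,\Theta(1-\Theta),\qquad t=hb_{\bar v}(x).
\end{equation}
For $t\in[0,1/2]$, the map $\Theta\mapsto W$ is a bijection of $[0,1]$ with derivative in $[1-t,1+t]$. So $W$ has mean $1/2+t/6$, and its density $q_t$ satisfies
\begin{equation}\label{eq:density}
|q_t-1|\leq2t\quad\text{on }[0,1].
\end{equation}

For each descendant of $\bar v$, including $*$, we number the input coordinates so that the first one comes from $\bar v$ or from a descendant of $\bar v$. This coordinate now carries $W$: the sender writes $W$ if it is $\bar v$, and copies its own first input coordinate otherwise. The other coordinates are written as before. A descendant of $\bar v$ only needs $Z_2,\ldots,Z_p$ to do so.

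For the true inputs, $W$ is independent of $Z$ and has density at most $2$, so it satisfies~\eqref{eq:frostman} in place of $Z_1$. Both assumptions therefore still hold, after increasing $\Lambda_0$ if necessary. With $\phi(x)=x_1$, we have $\QI=1/2+h\sigma/6$.

\subsection{Proofs}\label{ss:proofslow}

Fix a decomposition method. Let $P_\sigma$ be the law of its seed and observations, averaged over the hidden parameters.

\begin{lem}[Information on the hidden bit]\label{lem:TV}
Let $T\neq\varnothing$ and $\Gamma=(n\wedge\#\mathcal C)\,m_TM^{-d_T}$. The total variation distance between $P_0$ and $P_1$ is at most $\Gamma$ for networks of type I, and at most $2h\sqrt{2\Gamma}$ for networks of type II.
\end{lem}

\begin{proof}
Let $\mathcal A\subset\mathcal C$ be the set of labels drawn in the online sample. Let $N_v(\gamma)$ be the number of design points of $v$ in the cell $a_v+\gamma$. A given point lies in this cell for at most one value of $a_v$. As the $a_v$ are independent of each other and of the designs,
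\begin{equation}\label{eq:count}
\Exp\Big[\prod_{v\in T}N_v(\gamma)\Big]\leq m_TM^{-d_T},\qquad\gamma\in\mathcal C.
\end{equation}
The set $\mathcal A$ is independent of these counts, so $\mathcal N=\sum_{\gamma\in\mathcal A}\prod_{v\in T}N_v(\gamma)$ satisfies $\Exp[\mathcal N]\leq\Gamma$.

Let $\mathcal D$ consist of $\omega$, the $a_v$, the $n$ pairs $(\gamma,U)$ of the online sample, and all offline outputs. The law of $\mathcal D$ does not depend on $\sigma$, and the observations are a function of $\mathcal D$ and $(\eta(\gamma))_{\gamma\in\mathcal A}$. Moreover, a run of $v$ involves $\xi_{v,z}$ only if its input lies in the cell $z$.

\emph{Type I.} Given $\mathcal D$, the bits of the unvisited cells of the codes in $T$ are independent and fair. If $\mathcal N=0$, then each $\eta(\gamma)$, $\gamma\in\mathcal A$, contains such a bit, and distinct labels involve distinct bits. The $\eta(\gamma)$ are then independent and fair, whatever the value of $\sigma$. The distance is thus at most $\Pr(\mathcal N\geq1)\leq\Gamma$.

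\emph{Type II.} Call $\gamma\in\mathcal A$ \emph{critical} if $N_v(\gamma)\geq1$ for all $v\in T\setminus\{\bar v\}$. Consider the modified experiment in which $\bar v$ uses $t=0$ in~\eqref{eq:W} whenever it is run in the cell $a_{\bar v}+\gamma$ of a critical label. In this experiment, each $\eta(\gamma)$, $\gamma\in\mathcal A$, contains a bit which is involved in no run. It is $\xi_{\bar v,a_{\bar v}+\gamma}$ if $\gamma$ is critical, and the bit of an unvisited cell otherwise. As above, the law $P^\circ$ of the modified observations does not depend on $\sigma$.

Condition on $\omega$, the hidden parameters and the pairs $(\gamma,U)$. The two experiments then differ only through the runs of $\bar v$ in the cells of critical labels, and there are at most $\mathcal N$ such runs. By~\eqref{eq:density}, each contributes at most $\int(q_t-1)^2\leq4h^2$ to the Kullback--Leibler divergence. The chain rule and the data processing inequality give $\mathrm{KL}(P_\sigma\|P^\circ)\leq4h^2\Gamma$. By Pinsker's inequality~\cite[Lemma~2.5]{Tsy}, both $P_0$ and $P_1$ are within $h\sqrt{2\Gamma}$ of $P^\circ$.
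\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{theo:main}]
In both families, $\phi$ does not depend on $\sigma$ or on the hidden parameters, and the two values of $\QI$ differ by at least $ch$. If $P_0$ and $P_1$ are at distance at most $1/2$, then under one of them any estimator errs by at least half this gap with probability at least $1/4$. In that case $\mathcal R(n,\mathbf m)\geq ch$. We now consider the terms of~\eqref{eq:eps} in turn.

\emph{The terms indexed by $T$.} Let $\eps\leq1$ be one of the two terms associated with $T$. We use type I if $\chi(T)=0$ and type II if $\chi(T)=1$, with $M=\lceil A/\eps\rceil$ for a large constant $A$. We have
\[
h^{2\chi(T)}\Gamma\leq\big(nm_TM^{-d_T-2\chi(T)}\big)\wedge\big(Cm_TM^{\delta-d_T-2\chi(T)}\big),
\]
and the expression which corresponds to $\eps$ is at most $CA^{-c}$. For $A$ large enough, Lemma~\ref{lem:TV} yields $\mathcal R(n,\mathbf m)\geq c\eps$.

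\emph{The term $n^{-1/2}$.} We use type II with $T=\varnothing$ and the root in the role of $\bar v$. All edge bits are $0$, and the root draws $W$ with $t=h\sigma$. Only the $n$ online copies of $W$ depend on $\sigma$, so $\mathrm{KL}(P_1\|P_0)\leq4nh^2$. It suffices to take $M=\lceil2\sqrt n\,\rceil$.

\emph{The last term.} This is Bakhvalov's argument~\cite{Bak}. Given a code $v$, we use type I with $T=\{v\}$ and $M=\lceil(2m_v)^{1/d_v}\rceil$, except that the root always sends the bit $0$. Then
\[
\QI=\frac{\kappa h}{\#\mathcal C}\sum_{\gamma\in\mathcal C}\xi_{v,a_v+\gamma}.
\]
By~\eqref{eq:count}, at least half of the cells $a_v+\gamma$ are unvisited on average. Given $\mathcal D$, which now determines the observations, their bits are independent and fair. The mean squared error is at least the expected conditional variance of $\QI$, hence at least $\kappa^2h^2/(8\,\#\mathcal C)\geq c\,m_v^{-(2+\delta)/d_v}$.
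\end{proof}

\begin{rk}[Linear observables]
If a single edge enters $*$, one may take $\phi(x)=x_1$ in type I as well. The lower bound then holds for the mean of one output coordinate.
\end{rk}

The same construction shows that active learning within each team cannot improve the rate when every code has enough external inputs.

\begin{prop}[Sequential designs]\label{prop:seq}
Assume that for every $v\in V$ there is an edge $(0,v)$ of dimension at least $\delta$. Then Theorem~\ref{theo:main} remains true when $X'_{v,i}$ may depend on $\omega$ and on the previous outputs $Y'_{v,1},\ldots,Y'_{v,i-1}$ of the same code.
\end{prop}

\begin{proof}
Only the lower bound needs a proof, and the argument for $n^{-1/2}$ is unchanged. For the other terms, number the input coordinates of each code so that the first $p$ come from the root. In type II, let $W$ be carried by any coordinate coming from $\bar v$ or from a descendant of $\bar v$, instead of the first one. No code has to transmit $Z$ any more, so $f_v$ involves the shifts $a_u$ only for $u>v$.

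The design of $v$ is then a function of $\omega$, of the bits and noises of $v$, and of $(a_u)_{u>v}$. Integrating the $a_v$, $v\in T$, in increasing order of $v$ gives~\eqref{eq:count} again. The rest of the proof is unchanged. Indeed, bits which a sequential procedure has not read remain independent and fair. The critical labels do not depend on the outputs of $\bar v$. Finally, the chain rule bounds the divergence by $4h^2$ times the expected number of runs of $\bar v$ in critical cells under the original experiment.
\end{proof}

\section{Applications}\label{sec:appli}

In this section, we assume that $\Lambda\geq\Lambda_0$, where $\Lambda_0$ is increased if necessary so that $\Lambda_0\geq2^{d_v+1}$ for all $v\in V$.

\subsection{Influence of the graph on the rate}

Let $D$ be the largest value of $\#\{u\in V:u\preceq v\}$ over noisy codes $v$, with $D=0$ if there is no noisy code.

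\begin{cor}[Bounded densities]\label{cor:homog}
Assume that $d_v=\delta=d\geq2$ and $m_v=n=m$ for all $v\in V$. Then $\eps_*=m^{-\rho}$, with
\[
\rho=\frac{D+1}{Dd+2}\wedge\frac{N+1}{Nd}.
\]
In particular, $\rho$ equals the Monte Carlo exponent $1/2$ if and only if either $d=2$, or all codes are noiseless and $d\leq2+2/N$.
\end{cor}

\begin{proof}
A set $T$ of cardinality $t$ contributes the exponents $(t+1)/(td+2\chi(T))$ and $t/((t-1)d+2\chi(T))$. For a fixed value of $\chi(T)$, the first is nonincreasing in $t$, hence not larger than the second. Sets with $\chi(T)=1$ exist exactly for $1\leq t\leq D$, and the term $n^{-1/2}$ corresponds to $t=0$. Sets with $\chi(T)=0$ give exponents at least $(N+1)/(Nd)$. This value is reached by $T=V$ unless $D=N$, in which case it does not affect the minimum. The last term of~\eqref{eq:eps} is at most $m^{-1/2}$.
\end{proof}

For a chain of noisy codes, this gives~\eqref{eq:chain}, without logarithm by Theorem~\ref{theo:main}~(i). As an illustration, the exponents for $d=6$ are as follows.
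\begin{center}
\begin{tabular}{l|ccc}
&one code&three codes in parallel&three codes in series\\\hline
noiseless&$1/3$&$2/9$&$2/9$\\
noisy&$1/4$&$2/9$&$1/5$
\end{tabular}
\end{center}

\begin{rk}[When the hardest code decides]\label{rk:hardest}
Suppose that $\delta=0$, or that all codes are noisy and $\delta\leq2$. Then
\[
\eps_*=n^{-1/2}\vee\max_{v\in V}m_v^{-1/(d_v+2\chi(\{v\})-\delta)}.
\]
Indeed, if $\eps$ denotes the right-hand side, then $m_v\eps^{d_v}\geq1$ for all $v$, $m_v\eps^{d_v}\geq\eps^{\delta-2}$ for noisy $v$, and $n\geq\eps^{-\delta}$. Multiplying these inequalities gives all the required conditions. In particular, the exponents $1/d$ and $1/(d+2)$ obtained in~\cite{RT} for one code are the minimax ones, on every graph, when nothing is assumed on the input laws.
\end{rk}

\subsection{Nearest Neighbor reweighting on a graph}

Let all design points be independent and uniform, and let $k_v\in\ii1{m_v}$. Denote by $\mathcal I_v(x)$ the set of indices of the $k_v$ design points of $v$ closest to $x$. Propagating the weights of~\cite{RT} along the graph yields
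\[
\hat\QI{}^{\NN}=\langle\hat\mu_0,\hat K_1^{\NN},\ldots,\hat K_N^{\NN};\phi\rangle,\qquad\hat K_v^{\NN}(x,\cdot)=\frac1{k_v}\sum_{i\in\mathcal I_v(x)}\delta_{Y'_{v,i}}.
\]
For one code, bounds of the following type appear in~\cite{PTY,Viel}. A related stitching of transitions along a chain is used for policy evaluation in~\cite{FMWE}.

\begin{prop}[Rate of NN reweighting]\label{prop:NN}
With $h=\max_{v\in V}(k_v/m_v)^{1/d_v}$, we have
\[
\Exp\big[(\hat\QI{}^{\NN}-\QI)^2\big]\leq C\Big(\frac1n+h^2+\sum_{v\in V}\frac{h^\delta}{k_v}\Big).
\]
\end{prop}

\begin{proof}
The estimator is the mean of $\phi$ under a random walk through the data. This walk picks a uniform index $I_0$ in the online sample. At each code $v$, given the current input $\tilde X_v$, it picks $I_v$ uniformly in $\mathcal I_v(\tilde X_v)$ and outputs $Y'_{v,I_v}$. We define a \emph{fresh} walk in the same way, except that it uses new copies of $Y_0$ and of the $\Theta_v$, and outputs $f_v(X'_{v,I_v},\Theta_v)$.

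The squared error is the mean of $(\phi(\tilde X_*)-\QI)(\phi(\tilde X_*^\flat)-\QI)$ under two walks which are independent given the data. The indices chosen at a vertex do not depend on the noises of that vertex. Hence these two walks can be coupled with two fresh walks, independent given the designs, so that both pairs agree unless $I_v=I_v^\flat$ for some $v$. We deduce that
\begin{equation}\label{eq:twowalks}
\Exp\big[(\hat\QI{}^{\NN}-\QI)^2\big]\leq\Exp[b^2]+8\sum_{v=0}^N\Pr(I_v=I_v^\flat),
\end{equation}
where $b=\Exp[\phi(\tilde X_*)\,|\,\text{designs}]-\QI$ and, from now on, all walks are fresh. The term $v=0$ equals $8/n$.

Let $R_v(x)$ be the distance from $x$ to its $k_v$-th neighbor, which is $1$-Lipschitz in $x$. The volume of $B(x,R_v(x))$ is at least $R_v(x)^{d_v}$ and has the $\mathrm{Beta}(k_v,m_v+1-k_v)$ law. Thus $\Exp[R_v(x)^q]\leq C_qh^q$ for all $q>0$. Let $(X_v)$ be the true inputs driven by the same noises as the first walk. They are independent of the designs. With $R=\sum_{v\in V}R_v(X_v)$, the inequalities
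\[
|X'_{v,I_v}-\tilde X_v|\leq R_v(\tilde X_v)\leq R_v(X_v)+|\tilde X_v-X_v|
\]
give by induction $|X'_{v,I_v}-X_v|\leq CR$ and $|\tilde X_*-X_*|\leq CR$. In particular, $\Exp[b^2]\leq Ch^2$.

Given the designs and the previous steps, the event $I_v=I_v^\flat$ has probability at most $1/k_v$. It is possible only if $\mathcal I_v(\tilde X_v)$ meets $\mathcal I_v(\tilde X_v^\flat)$, which implies $|X_v-X_v^\flat|\leq C(R+R^\flat)$. Markov's inequality, given the two true trajectories, then shows that
\[
\Pr(I_v=I_v^\flat)\leq\frac C{k_v}\Exp\bigg[1\wedge\Big(\frac h{|X_v-X_v^\flat|}\Big)^{\delta+1}\bigg]\leq\frac C{k_v}\sum_{r\in\N}2^{-r(\delta+1)}(2^rh)^\delta\leq\frac{Ch^\delta}{k_v},
\]
by Assumption~\ref{ass:dim}. We conclude with~\eqref{eq:twowalks}.
\end{proof}

\begin{theo}[Optimality of NN reweighting]\label{theo:NN}
Assume that all codes are noisy, with $d_v=d$ and $m_v=m\leq n$. Then
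\[
\inf_{k_1,\ldots,k_N}\ \sup_{\phi,\text{ networks}}\Exp\big[(\hat\QI{}^{\NN}-\QI)^2\big]^{1/2}\asymp\begin{cases}m^{-1/(d+2-\delta)}&\text{if }\delta\leq2,\\m^{-1/d}&\text{if }\delta>2.\end{cases}
\]
For $\delta\leq2$, this is the order of $\mathcal R(n,\mathbf m)$. For $\delta>2$, its ratio to $\mathcal R(n,\mathbf m)$ grows at least as a positive power of $m$.
\end{theo}

\begin{proof}
The upper bounds follow from Proposition~\ref{prop:NN}, with $k_v=\lceil m^{(2-\delta)/(d+2-\delta)}\rceil$ if $\delta\leq2$ and $k_v=1$ otherwise. For $\delta\leq2$, they match the lower bound of Theorem~\ref{theo:main}, by Remark~\ref{rk:hardest}. For $\delta>2$, we have $d>2$, and every term of~\eqref{eq:eps} is at most $m^{-1/d-c}$. It only remains to show that the worst-case bias of $\hat\QI{}^{\NN}$ is at least $cm^{-1/d}$.

Let $1/h\geq2$ be an integer. The code $1$ has the root as its only parent. We consider two networks, in which $X_1$ has density $1\pm\cos(2\pi x_1/h)$. In both, the code $1$ computes $W$ as in~\eqref{eq:W}, with $t=t(x)=h\cos^2(\pi x_1/h)$. This value is copied along a path to $*$, where $\phi$ reads it. All other edge coordinates are independent uniform variables. Both assumptions hold, and the two values of $\QI$ differ by $h/12$.

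The mean of $\hat\QI{}^{\NN}$ is the mean of $\phi$ under a fresh walk. Let $g(x')$ be this mean given that the walk selects the design point $x'$ at the code $1$. It is the integral of a fixed bounded function against $q_{t(x')}$. By~\eqref{eq:density}, $|g-g_0|\leq2h$ for some constant $g_0$.

Write $k=k_1$ and $\Phi(x,x')=\vol\,B(x,|x-x'|)$. Given the input $x$, the selected point has density
\[
p(x,x')=\frac mk\Pr\big(\zeta>\Phi(x,x')\big),\qquad\zeta\sim\mathrm{Beta}(k,m-k),
\]
if $k<m$, and $p=1$ if $k=m$. The function $\Phi$ is Lipschitz in $x$, with $|\nabla_x\Phi|\leq C|x-x'|^{d-1}\leq C\Phi^{1-1/d}$. Moreover, $\Phi(x,\cdot)$ maps the uniform law on the cube to the uniform law on $[0,1]$. Therefore, for $k<m$,
\[
\int|\nabla_xp(x,x')|\,\dd x'\leq C\frac mk\Exp\big[\zeta^{1-1/d}\big]\leq C\Big(\frac mk\Big)^{1/d}.
\]
In all cases, $G(x)=\int p(x,x')(g(x')-g_0)\,\dd x'$ is thus Lipschitz with constant $Chm^{1/d}$. The means of the estimator under the two networks differ by
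\[
2\Big|\int\cos(2\pi x_1/h)G(x)\,\dd x\Big|\leq Ch^2m^{1/d}.
\]
For a small enough $h\asymp m^{-1/d}$, this is at most $h/24$, so that one of the two biases is at least $h/48$.
\end{proof}

\begin{rk}[Large networks]
In the setting of Theorem~\ref{theo:NN} with $\delta>2$ and $N\geq2$, the choice $T=V$ gives $\eps_*\geq m^{-N/(Nd-\delta)}$. Whatever the graph, no decomposition method can therefore improve on the exponent $1/d$ of the Wasserstein optimal weights $k_v=1$ by more than $\delta/(d(Nd-\delta))$. This margin vanishes as the number of codes grows.
\end{rk}

\end{document}
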